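\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
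\DeclareMathOperator{\Spf}{Spf}
\let\les\leqslant
\let\ges\geqslant
\let\sm\setminus

\begin{document}

\title[A sharp G2 theorem]{A sharp G2 theorem for projective varieties\\ and compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halic proved that, in characteristic zero, a connected local complete intersection $Y$ in a smooth projective variety is G2 if its normal bundle is $(\dim Y-1)$-ample. We bound the degree of the resulting field extension by a quotient of two volumes. The bound is attained in every degree, and it gives a numerical criterion for the G3 property.

The theorem holds for arbitrary subschemes satisfying the corresponding condition on the normal cone, both in normal projective varieties of any characteristic and in compact K\"ahler manifolds. In the latter case, all formal maps to compact K\"ahler manifolds extend to a single finite cover of the ambient space. Examples show the role of the remaining hypotheses.
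\end{abstract}

\maketitle

\section*{Introduction}

Following Hironaka--Matsumura \cite{HM}, a connected subvariety $Y\subset X$ is called G2 if the field $K(\hat X_Y)$ of formal rational functions along $Y$ is finite over $K(X)$, and G3 if the two fields coincide. Hartshorne \cite{Har68} showed that an ample normal bundle forces G2, and B\u adescu--Schneider \cite{BS} treated globally generated, partially ample normal bundles.

Halic removed the global generation (cf.\ \cite[Corollary 3.4, Theorem 8.1]{H15} and the later versions \cite{H18a,H18b}). His theorem concerns a connected local complete intersection (lci) $Y$ in a smooth projective variety of characteristic zero. If the normal bundle is $(\dim Y-1)$-ample, that is, if the conormal bundle is not pseudo-effective, then $Y$ is G2. If $Y$ itself is $(\dim Y-1)$-ample, then it is G3. Further G3-criteria, which require $Y$ to move in a family, appear in \cite{H24}.

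These results give no value for the degree $[K(\hat X_Y):K(X)]$, which can be arbitrarily large. Their proofs compare transcendence degrees, so they need $X$ to be algebraic. In this article we find a sharp bound for the degree, and we prove it without the assumptions on the singularities of $Y$, on the characteristic, or on the algebraicity of $X$.

Let $n=\dim X$, and let $D=\sum a_iE_i$ be the exceptional divisor of the normalized blow-up of $Y$. We use the condition
\[
-D|_{E_i}\ \text{is not pseudo-effective, for every }i.\tag{P}
\]
In Halic's setting it follows from his hypothesis on the normal bundle (cf.~\ref{prop:compare}). For a divisor class or a real $(1,1)$-class $\alpha$ on $X$, put
\[
V_Y(\alpha):=n\sum_i a_i\int_0^\infty\vol_{E_i}(\alpha-tD)\,dt .
\]
For smooth $X$ and $Y$, this number depends only on the normal bundle and on $\alpha|_Y$.

\begin{thmA}
Let $X$ be a normal projective variety over an algebraically closed field of any characteristic, or a compact K\"ahler manifold. Let $Y$ be a connected closed subscheme (resp.\ complex subspace) satisfying {\rm(P)}.
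\begin{enumerate}[leftmargin=5ex,label={\rm(\roman*)}]
\item {\rm(cf.~\ref{thm:alg}, \ref{cor:fin}, \ref{thm:kahler})} $Y$ is G2, and for every class $\alpha$ one has
\[
[K(\hat X_Y):K(X)]\cdot\vol(\alpha)\ \les\ V_Y(\alpha).
\]
In the projective case, $H^{n-1}(X\sm Y,\cF)$ is finite dimensional for every coherent $\cF$.
\item {\rm(cf.~\ref{thm:G3})} $Y$ is G3 if $V_Y(\alpha)<2\vol(\alpha)$ for some $\alpha$, or if $H^{n-1}(X\sm Y,\cF)=0$ for all coherent $\cF$ on $X$. In particular, every $(\dim Y-1)$-ample subscheme of a normal projective variety is G3.
\item {\rm(cf.~\ref{thm:kahler})} In the K\"ahler case there is a finite cover $X^\sharp\to X$, with a section near $Y$, to which every morphism from $\hat X_Y$ to a compact K\"ahler manifold extends meromorphically. Its degree satisfies the bound in {\rm(i)}.
\end{enumerate}
\end{thmA}

The first criterion in (ii) involves neither the complement nor the deformations of $Y$. The bound can be made explicit, and it cannot be lowered.

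\begin{thmB}
Work with smooth projective varieties in characteristic zero.
\begin{enumerate}[leftmargin=5ex,label={\rm(\roman*)}]
\item {\rm(cf.~\ref{prop:slopes})} Let $Y\subset X$ have dimension $d\ges1$ and codimension $c$, and let $L$ be ample. If the Harder--Narasimhan slopes $\mu_1,\dots,\mu_c$ of the normal bundle with respect to $L$ are positive, then
\[
[K(\hat X_Y):K(X)]\ \les\ \frac{(L^d\cdot Y)^{c+1}}{L^n\,\mu_1\cdots\mu_c}.
\]
\item {\rm(cf.~\ref{thm:sharp})} Let $N$ be a $(\dim Y-1)$-ample bundle on $Y$ with a nowhere vanishing section. For every $\delta\ges1$ there is an embedding of $Y$ with normal bundle $N$ and with $[K(\hat X_Y):K(X)]=\delta$, for which Theorem~{\rm A(i)} is an equality for a big class.
\end{enumerate}
\end{thmB}

For a curve on a surface, the inequality is the Hodge index theorem applied on a finite cover. Bounds of this kind are due to Nori \cite{Nori} and, for formal surfaces, to Bost--Charles \cite{BC}. Without the factor $[K(\hat X_Y):K(X)]$, and for smooth $Y$, it follows from the formula for the derivative of the volume (cf.\ \cite{WN}).

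Our projective proof refines Hartshorne's count of sections by their order of vanishing \cite{Har68}, which also underlies the algebraization theorems of Bost \cite{Bost}. In the K\"ahler case, sections are replaced by currents with large Lelong numbers. This idea is due to Ou \cite{Ou}, who used Demailly's mass concentration \cite{Dem93} to prove an algebraicity criterion for analytic germs. We adapt it to maps which are only formal and meromorphic. The main analytic input is a theorem of Witt Nystr\"om \cite{WN}.

The results have the following limits. Condition (P) is necessary for the zero section of a vector bundle to be G2, but not for every embedding (cf.~\ref{ex:zero}). The criteria in A(ii) are only claimed to be sufficient, and we do not classify the cases of equality. Theorem~A is false for general compact complex manifolds (cf.~\ref{ex:blanchard}). In positive characteristic, finite dimensionality can fail in degrees below $n-1$, even for ample normal bundles (cf.~\ref{prop:charp}).

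Part~I contains the proof of the degree bound. Part~II deals with the G3 property, connectedness and examples.

\setcounter{tocdepth}{1}\tableofcontents

\section{Preliminary notions}

\begin{notation}\label{not}
The space $X$ has dimension $n\ges2$ and is of one of two types:
\begin{itemize}[leftmargin=6ex]
\item[(A)] a normal irreducible projective variety over an algebraically closed field;
\item[(K)] a connected compact K\"ahler manifold.
\end{itemize}
We denote by $Y\subsetneq X$ a non-empty connected closed subscheme, resp.\ complex subspace. Its formal neighbourhood is $\hat X=\hat X_Y$, with structure sheaf $\hat\cO=\varprojlim\cO_X/\cI_Y^a$. We write $K(X)$ for the field of rational, resp.\ meromorphic, functions, and $K(\hat X)$ for the global sections of the sheaf of total quotient rings of $\hat\cO$.

In case (A), $\hat X$ is normal and $K(\hat X)$ is a field (cf.\ \cite[Chapter 9]{Bad}). In case (K), $\hat\cO$ is coherent and has noetherian stalks (cf.\ \cite{Bin}). These stalks have completion $\CC[[z_1,\dots,z_n]]$, so they are regular. Thus the locus where the germ of a section is zero is open and closed, and $K(\hat X)$ is again a field.

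Let $\tilde X\to X$ be the normalization of the blow-up of $\cI_Y$, and write $\cI_Y\cO_{\tilde X}=\cO(-D)$ with $D=\sum a_iE_i$. The divisor $D$ is connected, by Zariski's main theorem. For a vector bundle $N$, we denote by $\PP(N)$ its bundle of lines.
\end{notation}

\subsection{Volumes}
A \emph{class} on $X$ is an element of $N^1(X)_{\mathbb Q}$ in case (A), and of $H^{1,1}(X,\mathbb R)$ in case (K). We use the standard properties of the volume. It is a continuous homogeneous function on real classes, it is positive exactly on the big ones, and a generically finite pull-back multiplies it by the degree. For a line bundle $L$ on an irreducible projective variety of dimension $e$, it is the limit of $e!\,h^0(L^m)/m^e$. See \cite{Laz,Cut} for (A) and \cite{Bou,BEGZ} for (K). In case (K), volumes and pseudo-effectivity on $E_i$ are computed on a K\"ahler resolution.

\begin{definition}
Condition (P) and the number $V_Y(\alpha)$ are as in the Introduction. We put
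\[
\beta(X,Y):=\inf\{V_Y(\alpha)/\vol(\alpha)\mid \alpha\text{ a big class}\}.
\]
\end{definition}

The pseudo-effective cone is closed. Hence, under (P), $(\alpha-tD)|_{E_i}$ is not pseudo-effective for $t\gg0$, locally uniformly in $\alpha$. So $V_Y$ is finite, and it is homogeneous of degree $n$. Also, (P) forces $\dim Y\ges1$, because $-D$ is relatively ample over $X$.

\subsection{Comparison with partial ampleness}
A line bundle $L$ on a projective scheme is \emph{$q$-ample} if $H^t(\cF\otimes L^a)=0$ for every coherent $\cF$, all $t>q$ and $a\gg0$. For a vector bundle one uses symmetric powers. The subscheme $Y$ is \emph{$(\dim Y-1)$-ample} if the exceptional divisor of its blow-up is $(n-2)$-ample (cf.\ \cite[Definition 5.1]{H15}, which extends \cite{Ott}).

\begin{proposition}\label{prop:compare}
In case {\rm(A)}, condition {\rm(P)} holds in each of the following situations:
\begin{enumerate}[leftmargin=5ex,label={\rm(\roman*)}]
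\item the characteristic is zero, $X$ is smooth, $Y$ is lci, and $N_{Y/X}$ is $(\dim Y-1)$-ample;
\item $Y$ is a $(\dim Y-1)$-ample subscheme.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each $E_i$ is a finite cover of $\PP(N|_{Y'})$, for a reduced irreducible component $Y'$ of $Y$, and $-D|_{E_i}$ is the pull-back of $\cO(1)$. The bundle $N|_{Y'}$ is $(\dim Y'-1)$-ample. By \cite[Proposition 1.6]{H15}, this means that $\cO(1)$ is not pseudo-effective.

(ii) Finite pull-backs preserve $q$-ampleness, so $D$ is $(n-2)$-ample on $E=E_i$. In characteristic zero we conclude by \cite[Theorem 9.1]{Tot}.

In characteristic $p$, suppose that $P=\cO_E(-D)$ is pseudo-effective. Let $H$ be very ample, $\omega$ the dualizing sheaf and $F$ the Frobenius of $E$. For $r\gg0$ the sheaf $F^r_*\omega\otimes H^n$ is $0$-regular, hence globally generated. Therefore
\[
F^r_*\cO_E\subset\mathcal Hom(F^r_*\omega,\omega)\subset(\omega\otimes H^n)^{\oplus s}
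\]
for some $s$. For any $a\ges0$ the bundle $P^a\otimes H$ is big, so $P^a\otimes H\otimes F^r_*\cO_E$ has a section for $r\gg0$. Thus $H^0(\omega\otimes P^a\otimes H^{n+1})\neq0$. By duality, $H^{n-1}(P^{-a}\otimes H^{-n-1})\ne0$ for all $a$, a contradiction.
\end{proof}

\subsection{Formal sections of finite covers}

\begin{lemma}[cf.\ \cite{Gie}]\label{lm:section}
Let $f:X'\to X$ be finite and surjective, with $X'$ normal and irreducible. Let $f_*\cO_{X'}|_Y\to\hat\cO$ be a homomorphism of $\cO_X$-algebras, and $\sigma:Y\to X'$ the induced section. Then $f$ is \'etale along $\sigma(Y)$. If $\deg f>1$, then $f^{-1}(Y)$ is disconnected. In case {\rm(K)}, the homomorphism comes from a holomorphic section of $f$ near $Y$.
\end{lemma}

\begin{proof}
Let $R$ be the complete local ring of $X$ at a closed point $y\in Y$. Then $f_*\cO_{X'}\otimes R$ is the product of the complete local rings at the points over $y$, which are domains of dimension $n$. The factor at $\sigma(y)$ maps onto $R$, so it is isomorphic to $R$. Hence $f$ is \'etale along $\sigma(Y)$, and $\sigma(Y)$ is open and closed in $f^{-1}(Y)$. If $\deg f>1$, the product has another factor. Finally, a section of a local biholomorphism over a compact set extends to a neighbourhood.
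\end{proof}

\section*{\textbf{Part I: The G2 property}}

\section{Projective varieties}

In this section we are in case (A), and $Y$ satisfies (P).

\begin{lemma}\label{lm:sum}
For any line bundles $L,A$ on $E=E_i$,
\[
\lim_{m\to\infty}\frac{n!}{m^n}\sum_{a\ges0}h^0(E,mL-aD+A)=n\int_0^\infty\vol_E(L-tD)\,dt.
\]
\end{lemma}

\begin{proof}
By (P), there is $T$ such that the terms with $a>Tm$ vanish, as does the integrand for $t>T$. Let $a_m/m\to t$. Choose line bundles $B_\pm$ and an integer $q>0$ such that the classes $\pm(B_\pm/q-(L-tD))$ are ample and small. By Fujita's vanishing theorem, a fixed multiple of an ample bundle plus any nef bundle is globally generated. Hence, for $m\gg0$, there are inclusions
\[
\cO(\lfloor m/q\rfloor B_-)\subset\cO(mL-a_mD+A)\subset\cO(\lceil m/q\rceil B_+).
\]
By the continuity of the volume,
\[
(n-1)!\,h^0(mL-a_mD+A)/m^{n-1}\longrightarrow\vol_E(L-tD).
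\]
This holds for every such sequence, so the convergence is uniform on $[0,T]$. The statement follows by taking Riemann sums.
\end{proof}

\begin{theorem}\label{thm:alg}
$Y$ is G2, and $[K(\hat X):K(X)]\les\beta(X,Y)$.
\end{theorem}

\begin{proof}
Let $\xi_1,\dots,\xi_r\in K(\hat X)$ be linearly independent over $K(X)$, and let $L$ be a big line bundle. We must show that $r\vol(L)\les V_Y(L)$.

Let $\mathfrak X$ be the completion of $\tilde X$ along $D$. It is normal and connected, and $K(\hat X)\subset K(\mathfrak X)$. Each $E_i$ defines a discrete valuation $v_i$ of $K(\mathfrak X)$. After multiplying the $\xi_j$ by one non-zero rational function, we may assume that $v_i(\xi_j)\ges0$ for all $i,j$.

We first bound the poles. Cover $\mathfrak X$ by finitely many connected affine open sets $\Spf R_\lambda$ on which $L$ is trivial, $D$ has an equation $w_\lambda$, and the $\xi_j$ are fractions. Each $R_\lambda$ is a normal domain. The ideal of common denominators of the $\xi_j$ lies in no minimal prime of $w_\lambda$. By prime avoidance it contains an element $g_\lambda$ whose image $\bar g_\lambda\in R_\lambda/(w_\lambda)$ is a non-zero-divisor.

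The local functions on $D$ which lie in $(\bar g_\lambda)$ on every chart form a coherent ideal $\mathcal Q\subset\cO_D$. It is the unit ideal at the generic points of $D$. For a sufficiently ample line bundle $B$ on $D$, choose $\gamma\in H^0(D,\mathcal Q\otimes B)$ which vanishes at none of these points.

Now consider the space
\[
S_m:=\xi_1H^0(X,L^m)\oplus\dots\oplus\xi_rH^0(X,L^m)
\]
of formal rational sections of $L^m$. It has dimension $r\,h^0(L^m)$. It is filtered by
\[
S_m^a:=\{s\in S_m\mid v_i(s)\ges a\,a_i\text{ for all }i\},
\]
with $S_m^0=S_m$ and $S_m^a=0$ for $a\gg0$.

An element $s\in S^a_m$ defines a section $\bar s$ of $L^m(-aD)|_D$ at the generic points of $D$, and $\bar s=0$ if and only if $s\in S_m^{a+1}$. On each chart $g_\lambda s$ is regular, and by normality it is divisible by $w_\lambda^a$. So $\bar g_\lambda\bar s$ is regular there. As $D$ has no embedded points, $\gamma\bar s$ is a global section. We obtain injections
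\[
S_m^a/S_m^{a+1}\hookrightarrow H^0\big(D,L^m(-aD)\otimes B\big).
\]

A maximal chain of Weil divisors between $0$ and $D$ filters $B$ by torsion-free sheaves of rank one on the $E_i$, with $a_i$ terms on $E_i$. For a sufficiently ample $A$, all of them embed in the corresponding $A|_{E_i}$. Therefore
\[
r\,h^0(X,L^m)\les\sum_ia_i\sum_{a\ges0}h^0(E_i,mL-aD+A),
\]
and Lemma~\ref{lm:sum} gives the result.
\end{proof}

\begin{corollary}[cf.\ {\cite[Corollary 2.2]{H15}}]\label{cor:fin}
For every coherent sheaf $\cF$ on $X\sm Y$, the space $H^{n-1}(X\sm Y,\cF)$ is finite dimensional.
\end{corollary}

\begin{proof}
Extend $\cF$ to a coherent sheaf on $\tilde X$ with no sections supported on $D$. Then $\cF|_D$ has a finite filtration whose graded pieces are quotients of sums of line bundles $A^{-1}$ on the $E_i$. The space $H^{n-1}(E_i,aD-A)$ is dual to $H^0(\omega_{E_i}(A-aD))$, which vanishes for $a\gg0$ by (P). So the maps
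\[
H^{n-1}(\tilde X,\cF((a-1)D))\to H^{n-1}(\tilde X,\cF(aD))
\]
are surjective for $a\gg0$. Their direct limit is $H^{n-1}(X\sm Y,\cF)$.
\end{proof}

\section{Volumes and divisors on K\"ahler manifolds}

In this section and the next we are in case (K), and $Y$ satisfies (P). We normalize $dd^c$ and the Lelong numbers $\nu$ so that $dd^c\log|f|^2=[f=0]$ and $\nu(\log|f|^2,x)=\operatorname{ord}_xf$. For an ideal $\fa$ with local generators $g_l$, we write $|\fa|^2=\sum|g_l|^2$. A function has \emph{analytic singularities} if it is locally $c\log|\cJ|^2+O(1)$, for a coherent ideal $\cJ$ and a constant $c>0$.

By Demailly's regularization \cite{Dem92}, a K\"ahler current can be replaced by a cohomologous one with analytic singularities, with an arbitrarily small change of the Lelong numbers. We also use the following theorem of Witt Nystr\"om \cite[Theorem C]{WN}. Let $F$ be a smooth connected hypersurface in a compact K\"ahler manifold $M$ of dimension $m$, and $\gamma$ a big class whose non-K\"ahler locus does not contain $F$. Then
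\begin{equation}\label{eq:WN}
\tfrac{d}{dt}\big|_{t=0}\vol(\gamma+tF)=m\vol_{M|F}(\gamma).
\end{equation}
The restricted volume on the right is at most $\vol_F(\gamma|_F)$.

\begin{lemma}\label{lm:vol}
Let $G=\sum g_jF_j$ be an effective divisor with smooth components on $M$. For every class $\gamma$ and every $T>0$,
\[
\vol(\gamma)-\vol(\gamma-TG)\les m\sum_jg_j\int_0^T\vol_{F_j}(\gamma-tG)\,dt.
\]
\end{lemma}

\begin{proof}
First let $G=F$ be prime. We may assume that $\gamma$ is big. Let $\sigma$ be the infimum of the generic Lelong numbers along $F$ of the positive currents in $\gamma$, and let $\tau$ be the supremum of the $t$ for which $\gamma-tF$ is big. The continuous function $\vol(\gamma-tF)$ is constant on $[0,\sigma]$ and zero on $[\tau,\infty)$.

For $\sigma<t<\tau$, the class $\gamma$ contains two K\"ahler currents whose generic Lelong numbers along $F$ are smaller, resp.\ larger, than $t$. A convex combination has Lelong number exactly $t$. Subtracting $t[F]$, we see that $F$ is not contained in the non-K\"ahler locus of $\gamma-tF$. So \eqref{eq:WN} applies at $t$, and we integrate.

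In general, cut $[0,T]$ into $k$ equal steps, and at each step subtract the divisors $(T/k)g_jF_j$ one after the other. Apply the first case each time and let $k\to\infty$, using the continuity of the volume on the $F_j$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $f:X'\to X$ be finite and surjective, with $X'$ normal and connected. Let $Y'$ be a connected component of $f^{-1}(Y)$, and let $e$ be the degree of $f$ on a small neighbourhood of $Y'$. Then $\deg f\les e\cdot\beta(X,Y)$.
\end{proposition}

\begin{proof}
Resolve the main component of $X'\times_X\tilde X$ by blow-ups. This gives a compact K\"ahler manifold $M$ and a map $h:M\to\tilde X$ of degree $\deg f$, such that $h^*D$ has smooth components. Let $G$ be the part of $h^*D$ lying over $Y'$. Then $h_*G=eD$, and $G=h^*D$ near $G$.

Apply Lemma~\ref{lm:vol} to $h^*\alpha$, with $T$ so large that $h^*\alpha-TG$ is not big. The left side is $\deg f\cdot\vol(\alpha)$. On the right, the components contracted by $h$ contribute zero. A component of degree $k$ over $E_i$ has volume $k\vol_{E_i}(\alpha-tD)$. So the right side is at most $e\,V_Y(\alpha)$.
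\end{proof}

\begin{lemma}[cf.\ {\cite[\S6]{Dem93}}]\label{lm:mass}
Let $\kappa$ be a closed semipositive $(1,1)$-form on a connected compact K\"ahler manifold $W$ of dimension $m\ges2$. Let $\fa\subsetneq\cO_{W,z}$ be an ideal of finite colength $\ell$, and let $\varepsilon>0$ satisfy $\varepsilon^m\,m!\,\ell<\int\kappa^m$. Then there are a $\kappa$-psh function $\psi$, a non-zero coherent ideal $\cJ\subset\cO_W$ and $c>0$ such that
\[
\psi\les\varepsilon\log|\fa|^2+O(1)\ \text{near }z,\qquad
\psi=c\log|\cJ|^2+O(1)\ \text{locally on }W\sm\{z\}.
\]
\end{lemma}

\begin{proof}
Take a log resolution of $\fa$ which is an isomorphism outside $z$, and write $\fa\cO=\cO(-G)$. On the components of $G$, the class of $\kappa$ is zero and $-G$ is nef. Lemma~\ref{lm:vol} gives
\[
\vol(\kappa-\varepsilon G)\ges\textstyle\int\kappa^m-\varepsilon^m\,G\cdot(-G)^{m-1}=\int\kappa^m-\varepsilon^me(\fa).
\]
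This is positive, because the multiplicity satisfies $e(\fa)\les m!\,\ell$ by \cite{Lech}. Choose a K\"ahler current with analytic singularities in $\kappa-\varepsilon G$, add $\varepsilon[G]$, and push it down to $W$.
\end{proof}

\begin{lemma}\label{lm:bounded}
There is a modification $M\to X$, with $M$ a compact K\"ahler manifold, such that the preimage of $Y$ is a simple normal crossing divisor $\bigcup F_j$ with the following property. For any classes $\gamma_j\in H^{1,1}(F_j,\mathbb R)$, the set
\[
\Big\{(t_l)\ \Big|\ t_l\ges0,\ \ \gamma_j-\sum_lt_lF_l|_{F_j}\text{ is pseudo-effective for every }j\Big\}
\]
is bounded.
\end{lemma}

\begin{proof}
Let $g:M\to\tilde X$ be a log resolution obtained by blowing up centres over $D$. There is a divisor $R$ supported on $\bigcup F_j$ such that $-R$ is $g$-ample. Put $G=kg^*D-R$ with $k\gg0$. Its coefficients are positive.

We claim that no $-G|_{F_j}$ is pseudo-effective. If $F_j$ is not contracted by $g$, this follows from (P) and the closedness of the pseudo-effective cone. Otherwise, $G$ is anti-ample or ample on the fibres of $F_j\to g(F_j)$ according as $-R$ is, so it is ample there. These fibres have positive dimension, and a pseudo-effective class stays pseudo-effective on almost every fibre. The claim follows.

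Suppose the set is unbounded. Rescaling and passing to a limit, we get an effective real divisor $G'\ne0$, supported on $\bigcup F_j$, such that every $-G'|_{F_j}$ is pseudo-effective. Let $\lambda\ges0$ be maximal with $G'\ges\lambda G$.

If $\lambda>0$, choose $F_j$ which does not occur in $G'-\lambda G$. Then
\[
-\lambda G|_{F_j}=-G'|_{F_j}+(G'-\lambda G)|_{F_j}
\]
is pseudo-effective, contrary to the claim. If $\lambda=0$, then by connectedness some $F_j$ meets $G'$ without being one of its components. So $G'|_{F_j}$ is a non-zero effective divisor whose negative is pseudo-effective. This is impossible on a compact K\"ahler manifold.
\end{proof}

\section{Formal maps on K\"ahler manifolds}

Let $\xi$ be either a morphism from $\hat X$ to a compact K\"ahler manifold $Z$, or an element of $K(\hat X)$. In the second case we put $Z=\PP^1$.

An analytic subset of $X\times Z$ \emph{contains the graph} of $\xi$ if its equations vanish after substituting $\xi$. For a function, we use equations which are polynomial along $\PP^1$. By \ref{not}, the condition holds at all points of $Y$ as soon as it holds at one. The stalks of $\hat\cO$ are domains containing those of $\cO_X$. Hence there is a smallest closed analytic subset $W$ containing the graph, and $W$ is irreducible and surjects onto $X$.

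\begin{proposition}\label{prop:graph}
$\dim W=n$.
\end{proposition}

\begin{proof}
Suppose that $m:=\dim W>n$. Let $M$ and $F=\bigcup F_j$ be as in Lemma~\ref{lm:bounded}, and let $\hat M$ be the completion along $F$. Write $w_j$ and $w$ for local equations of $F_j$ and $F$.

Let $\phi$ be the pull-back of $(\mathrm{id},\xi)$ to $\hat M$. The Jacobian of $M\to X$ is not identically zero, so pull-back of power series is injective. Thus no germ of $\phi$ factors through a proper closed analytic subset of $W$. If $\xi$ is a function, then $W=X\times\PP^1$. In that case, since $\hat M$ is regular, $\xi=s_1/s_0$ for sections $s_0,s_1$ of a line bundle $\cL$ on $\hat M$ which have no common local factor.

Let $\mu:W'\to W$ be a resolution, given by blowing up an ideal $\fq$; take $\fq=\cO_W$ if $W$ is smooth. The manifold $W'$ is K\"ahler. Let $\omega=\omega_X+\omega_Z$ be a product K\"ahler form, with $\omega_Z$ the Fubini--Study form if $\xi$ is a function. Put $\kappa=\mu^*\omega$.

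\smallskip\noindent\emph{Step 1. Convergent approximations.}
Near each point of $F$, and for each $N$, we choose holomorphic data which are congruent to $\phi$ modulo $w^N$.
\begin{itemize}[leftmargin=5ex]
\item[--] For a function, these are truncations $s_{0,N},s_{1,N}$ of $s_0,s_1$ in a frame of $\cL$.
\item[--] For a morphism, this is a holomorphic map $\phi_N$ with values in $W$. To find it, write $\phi=h+w^N\eta$ in coordinates, with $h$ convergent. Then apply Artin's approximation theorem \cite{Art} to the equations of $W$, with $\eta$ as the unknown.
\end{itemize}

Let $F^\circ$ be the set of smooth points of $F$ at which the ideal $(s_0,s_1)$, resp.\ $\phi^*\fq$, is generated by a power of $w$. Its complement is a nowhere dense analytic subset of $F$. The exponents are bounded by some $N_0$, and they are zero for a function. Along $F^\circ$, $\phi$ defines a formal morphism $\phi'$ to $W'$. For $N>N_0$, each approximation defines a meromorphic map $\phi'_N$ to $W'$. It is holomorphic along $F^\circ$, and congruent there to $\phi'$ modulo $w^{N-N_0}$.

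\smallskip\noindent\emph{Step 2. A function with a deep singularity.}
Since $\dim Y\ges1$, we can fix $x\in F^\circ$, say $x\in F_1$, whose image in $X$ is not the image of a whole component $F_j$. Put $z=\phi'(x)$. Then $\phi'^{-1}(z)$ is nowhere dense in $F^\circ$.

For $k\ges1$, let $\fa_k\subset\cO_{W',z}$ be the preimage of $\fm_x^k$ under $\phi'^*$. Its colength is at most $k^n$. Define $\varepsilon_k$ by $\varepsilon_k^m\,m!\,k^n=\frac12\int\kappa^m$. Since $m>n$,
\begin{equation}\label{eq:large}
k\,\varepsilon_k\longrightarrow\infty .
\end{equation}
Fix $k$, and let $\psi,\cJ,c$ be given by Lemma~\ref{lm:mass} for $\fa_k$ and $\varepsilon_k$.

The zero set of $\cJ$ maps to a proper analytic subset of $W$, so no germ of $\phi'^*\cJ$ is zero. Let $o_j$ be its order along $F_j$, and put $t_j=c\,o_j$. Let $F^{\circ\circ}\subset F^\circ$ be the set where $\phi'\ne z$ and $\phi'^*\cJ=(w_j^{o_j})$. Its complement has measure zero in $F$. From now on we take $N>N_0+k+\max o_j$.

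\smallskip\noindent\emph{Step 3. Positive currents on the $F_j$.}
On a small polydisc around a point of $F$, put
\[
u=\begin{cases}
\psi\circ\phi'_N+\rho\circ\phi_N&\text{for a morphism},\\
\psi\circ\phi'_N+\rho_X+\log(|s_{0,N}|^2+|s_{1,N}|^2)&\text{for a function}.
\end{cases}
\]
Here $\rho$ is a local potential of $\omega$, and $\rho_X$ is the pull-back of a local potential of $\omega_X$. The function $u$ is psh outside a proper analytic subset and bounded above, so it extends to a psh function.

Near $F_j\cap F^{\circ\circ}$ we have $u=t_j\log|w_j|^2+O(1)$. By Siu's decomposition, $u-\sum t_l\log|w_l|^2$ is psh. Its restriction $v_j$ to $F_j$ is psh and not identically $-\infty$.

\smallskip\noindent\emph{Claim.} The function $v_j$ does not depend on the approximation.

It suffices to check this near a point of $F_j\cap F^{\circ\circ}$. Let $\rho'$ be a local potential of $\kappa$. Then $u-(\psi+\rho')\circ\phi'_N$ is pluriharmonic, and its restriction to $F_j$ does not depend on the approximation.

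Let $\phi^0,\phi^1$ be the maps to $W'$ given by two approximations. They are congruent modulo $w_j^{o_j+1}$. In a chart of $W'$, put $\phi^\zeta=\phi^0+\zeta(\phi^1-\phi^0)$ for $\zeta\in\CC$. The function
\[
(\psi+\rho')\circ\phi^\zeta-t_j\log|w_j|^2=c\log\sum_l\big|(g_l\circ\phi^\zeta)/w_j^{o_j}\big|^2+O(1),
\]
where the $g_l$ generate $\cJ$, extends to a psh function of all the variables, including $\zeta$, near $\{w_j=0\}\times\CC$. On $\{w_j=0\}$ the sum on the right does not depend on $\zeta$. So at each point of $F_j$ we get a subharmonic function of $\zeta\in\CC$ which is bounded above, hence constant. Comparing $\zeta=0$ and $\zeta=1$ proves the claim.

\smallskip
A change of the potentials, of the frame of $\cL$, or of the equations $w_l$ alters $v_j$ by the corresponding pluriharmonic function. Hence the $dd^cv_j$ glue to a closed positive current $T_j$ on $F_j$, of class
\[
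\gamma_j-\sum_lt_lF_l|_{F_j}.
\]
Here $\gamma_j$ is the class of $(\phi|_{F_j})^*\omega$ for a morphism, and $(\omega_X+c_1(\cL))|_{F_j}$ for a function. It does not depend on $k$.

\smallskip\noindent\emph{Step 4. Conclusion.}
By Lemma~\ref{lm:bounded}, the $t_l$ are bounded independently of $k$. So the mass of $T_1$ is bounded, and hence so are its Lelong numbers. On the other hand, $\phi'_N$ pulls $\fa_k$ back into $\fm_x^k$. Since Lelong numbers can only increase under restriction,
\[
k\,\varepsilon_k\les\nu(u,x)=t_1+\nu(u-t_1\log|w_1|^2,x)\les t_1+\nu(T_1,x).
\]
This contradicts \eqref{eq:large}.
\end{proof}

A \emph{pointed cover} is a finite surjective map $X'\to X$, with $X'$ normal and connected, together with the germ of a holomorphic section near $Y$. By normality, the section is an open embedding. So it identifies $\hat X$ with a completion of $X'$.

\begin{theorem}\label{thm:kahler}
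There is a pointed cover $X^\sharp\to X$, of degree at most $\beta(X,Y)$, such that:
\begin{enumerate}[leftmargin=5ex,label={\rm(\roman*)}]
\item every morphism from $\hat X$ to a compact K\"ahler manifold converges near $Y$, and extends to a meromorphic map on $X^\sharp$;
\item $K(\hat X)=K(X^\sharp)$.
\end{enumerate}
In particular, $Y$ is G2 and $[K(\hat X):K(X)]\les\beta(X,Y)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cover} with $e=1$, every pointed cover has degree at most $\beta(X,Y)$. Any two are dominated by a third: normalize the component of their fibre product which contains the section. So a pointed cover $X^\sharp$ of maximal degree dominates all the others. It is thus enough to extend each $\xi$ to some pointed cover.

Let $W^\nu\to X'\xrightarrow{f}X$ be the Stein factorization of the normalization of $W$. By Proposition~\ref{prop:graph}, the map $W^\nu\to X'$ is bimeromorphic. This gives a meromorphic map $X'\dashrightarrow Z$.

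(i) For $y\in Y$, the kernel of $\cO_{W,(y,\xi(y))}\to\CC[[z_1,\dots,z_n]]$ defines an irreducible germ in $W$. Its complete local ring is a domain of dimension at most $n$ which maps onto $\CC[[z_1,\dots,z_n]]$, so this map is an isomorphism. Hence the germ is the graph of a holomorphic map with Taylor series $\xi$. Thus $\xi$ converges near $Y$. Its graph lifts to $W^\nu$ and gives the required section of $f$.

(ii) Near $y\in Y$, the hypersurface $W\subset X\times\PP^1$ is given by a reduced polynomial $P\in\cO_{X,y}[T]$ with $P(\xi)=0$. The stalk $(f_*\cO_{X'})_y$ is the integral closure of $\cO_{X,y}$ in $\operatorname{Frac}(\cO_{X,y})[T]/(P)$. Since $\hat\cO_y$ is normal, the substitution $T\mapsto\xi$ defines a homomorphism $f_*\cO_{X'}|_Y\to\hat\cO$. By Lemma~\ref{lm:section}, it makes $X'$ a pointed cover on which $T$ extends $\xi$.

Finally, every element of $K(X^\sharp)$ has degree at most $\deg(X^\sharp/X)$ over $K(X)$. The last assertion follows from the primitive element theorem.
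\end{proof}

\section*{\textbf{Part II: The G3 property and examples}}

\section{The G3 property}

\begin{theorem}\label{thm:G3}
In both cases {\rm(A)} and {\rm(K)}, suppose that $Y$ satisfies {\rm(P)} and one of the following conditions:
\begin{enumerate}[leftmargin=5ex,label={\rm(\alph*)}]
\item $V_Y(\alpha)<2\vol(\alpha)$ for some class $\alpha$;
\item $H^{n-1}(X\sm Y,\cF)=0$ for every coherent sheaf $\cF$ on $X$.
\end{enumerate}
Then $Y$ is G3. In case {\rm(A)}, every $(\dim Y-1)$-ample subscheme is connected and G3.
\end{theorem}

For smooth projective $X$, part (b) is due to Speiser (cf.\ \cite[Corollary V.2.2]{Har70}); see \cite{Spe} for Gorenstein varieties which are smooth along $Y$.

\begin{proof}
Part (a) follows from Theorems \ref{thm:alg} and \ref{thm:kahler}.

Assume (b), and let $f:X'\to X$ be finite and surjective, with $X'$ normal and irreducible. Suppose that $f^{-1}(Y)$ is a disjoint union of two non-empty closed sets $Y_1,Y_2$. The dualizing sheaf $\omega$ of $X'$ has $H^n(X',\omega)\neq0$. Consider the Mayer--Vietoris sequence
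\[
H^{n-1}(X\sm Y,f_*\omega)\to H^n(X',\omega)\to H^n(X'\sm Y_1,\omega)\oplus H^n(X'\sm Y_2,\omega).
\]
The left term vanishes by (b). The right term vanishes because $X'\sm Y_j$ is irreducible and not complete, by Lichtenbaum's theorem in case (A) and by \cite{Siu} in case (K). This is a contradiction, so $f^{-1}(Y)$ is connected.

In case (K), take $X'=X^\sharp$. In case (A), take the normalization of $X$ in the finite extension $K(\hat X)$; its local functions lie in $\hat\cO$, because $\hat X$ is normal. Lemma~\ref{lm:section} gives $\deg f=1$, so $Y$ is G3.

A $(\dim Y-1)$-ample subscheme satisfies (b), because $H^{n-1}(X\sm Y,\cF)=\varinjlim H^{n-1}(\tilde X,\cF(aD))$. It is connected by the argument above with $f=\mathrm{id}$, and it satisfies (P) by Proposition~\ref{prop:compare}.
\end{proof}

\section{Connectedness of preimages}

Under a hypothesis on the normal bundle alone, preimages need not be connected (cf.\ \cite[p.~199]{Har70}). The number of their components is nevertheless bounded.

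\begin{corollary}
Suppose that $Y$ satisfies {\rm(P)}. Let $f:V\to X$ be proper and surjective, with $V$ reduced and irreducible. Then $f^{-1}(Y)$ has at most $\beta(X,Y)$ connected components.
\end{corollary}

\begin{proof}
In case (A), by \cite[Theorem 2.7]{HM} and Theorem~\ref{thm:alg}, the ring of formal rational functions along $f^{-1}(Y)$ is $K(V)\otimes_{K(X)}K(\hat X)$. Its dimension over $K(V)$ is at most $\beta(X,Y)$, and the connected components give orthogonal idempotents.

In case (K), normalization and Stein factorization reduce us to a finite map with $V$ normal. The local degrees along the components add up to $\deg f$. By Proposition~\ref{prop:cover}, each of them is at least $\deg f/\beta(X,Y)$.
\end{proof}

\section{Examples}

\subsection{A bound in terms of slopes}

\begin{proposition}\label{prop:slopes}
Let $Y\subset X$ be smooth irreducible projective varieties in characteristic zero, with $\dim Y=d\ges1$ and codimension $c$. Let $L$ be ample on $X$, and put $\ell=L^d\cdot Y$. Suppose that the Harder--Narasimhan slopes $\mu_1,\dots,\mu_c$ of $N_{Y/X}$ with respect to $L$, listed with multiplicities, are positive. Then
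\[
[K(\hat X_Y):K(X)]\les\frac{\ell^{\,c+1}}{L^n\,\mu_1\cdots\mu_c}.
\]
\end{proposition}

\begin{proof}
First let $d=1$. We only assume that $N=N_{Y/X}$ has some filtration with semistable quotients of positive slopes $\mu_i$. Symmetric powers and tensor products preserve semistability. A semistable bundle of rank $r$ and slope $\mu$ on a curve has $h^0\les r(\mu+1)$ if $\mu\ges0$, and $h^0=0$ otherwise. Hence
\[
h^0(\Sym^aN^\vee\otimes L^m)\les\sum_{b_1+\dots+b_c=a}\Big(m\ell+1-\sum b_i\mu_i\Big)_+ .
\]
In particular $\cO_{\PP(N)}(1)+\varepsilon L$ is not big for small $\varepsilon>0$, so (P) holds. By Lemma~\ref{lm:sum},
\[
V_Y(L)\les n!\int_{\mathbb R_{\ges0}^{n-1}}\Big(\ell-\sum\mu_ix_i\Big)_+dx=\frac{\ell^{\,n}}{\mu_1\cdots\mu_{n-1}},
\]
and Theorem~\ref{thm:alg} applies.

For $d>1$, let $C\subset Y$ be cut out by $d-1$ general members of $|kL|$, with $k$ large and divisible. By \cite{MR}, $N_{C/X}$ has a filtration with semistable quotients. Their slopes are the $k^{d-1}\mu_i$, together with $k^d\ell$ taken $d-1$ times. Moreover, $L\cdot C=k^{d-1}\ell$ and $K(\hat X_Y)\subset K(\hat X_C)$. In the bound for $C$ the powers of $k$ cancel, and the stated formula remains.
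\end{proof}

\begin{example}
(i) Let $X$ be a Fano manifold with $(-K_X)^n>(n+1)^n/2$. Then every smooth rational curve in $X$ with normal bundle $\cO(1)^{\oplus(n-1)}$ is G3.

(ii) Let $f:X'\to X$ be a connected \'etale cover of degree $\delta$. Suppose that $f$ embeds a smooth complete intersection $Y$ of members of the systems $|e_if^*L|$, as in Hartshorne's example \cite[p.~199]{Har70}. Then $\ell=\delta L^n\prod e_i$ and $\mu_i=e_i\ell$, so the bound equals $\delta$. It is attained, because $K(X')\subset K(\hat X_Y)$.
\end{example}

\subsection{Equality with prescribed normal bundle}

\begin{theorem}\label{thm:sharp}
Let $Y$ be smooth, irreducible and projective, and let $L_Y$ be ample on it. Let $N$ be a vector bundle with a nowhere vanishing section $s$, such that $\cO_{\PP(N)}(1)$ is not pseudo-effective. Let $\delta\ges1$ be invertible in the ground field. Then there are a smooth projective $X\supset Y$ with $N_{Y/X}\cong N$, and a big line bundle $L$ extending $L_Y$, such that
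\[
[K(\hat X_Y):K(X)]=\delta=V_Y(L)/\vol(L).
\]
\end{theorem}

\begin{proof}
Put $P=\PP(N)$ and
\[
X'=\PP(\cO_P(-1)\oplus\cO_P),\qquad X=\PP(\cO_P(-\delta)\oplus\cO_P).
\]
Let $f:X'\to X$ be the fibrewise $\delta$-th power. The complement in $X'$ of the sections at zero and at infinity is $N$ minus its zero section, and $f$ is \'etale there. This open set contains $s(Y)$, with normal bundle $N$. Since $f\circ s$ is a section of $X\to Y$, it embeds $Y$ in $X$, with normal bundle $N$. Moreover $K(X')\subset K(\hat X_Y)$, so $[K(\hat X_Y):K(X)]\ges\delta$.

Let $X_\infty$ be the section at infinity, and put $L=L_Y+\lambda X_\infty$. Then $L|_Y=L_Y$ and
\[
H^0(X',f^*L^m)=\bigoplus_{a=0}^{\lambda\delta m}H^0\big(P,L_Y^m\otimes\cO_P(a)\big).
\]
For $\lambda\gg0$, the analogous terms with $a>\lambda\delta m$ vanish. Lemma~\ref{lm:sum} gives $\delta\vol(L)=\vol(f^*L)=V_Y(L)$. This number is positive, since $L_Y+t\,\cO_P(1)$ is ample for small $t>0$. Theorem~\ref{thm:alg} now gives $[K(\hat X_Y):K(X)]\les\delta$.
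\end{proof}

Such bundles exist in every dimension $d\ges1$ and every rank $c\ges2$: take $\cO_{\PP^1}(1)^{\oplus c}$ on a product $\PP^1\times Y'$. The case $\delta=2$ shows that the strict inequality in Theorem~\ref{thm:G3}(a) cannot be relaxed.

\subsection{The remaining hypotheses}

\begin{example}\label{ex:zero}
Let $N$ be a vector bundle on a complex projective manifold $Y$ which is not $(\dim Y-1)$-ample. By Serre duality, there are a line bundle $A$ and non-zero sections $\sigma_j$ of $\Sym^{a_j}N^\vee\otimes A$, with $a_{j+1}/a_j\to\infty$. The series $\sum_j\sigma_j/\sigma_1$ is a formal rational function along the zero section of $\PP(N\oplus\cO)$. It is transcendental, by Liouville's argument for lacunary series. So the zero section is not G2, and no weaker condition on the normal bundle alone implies G2.

An individual embedding may be G2 without satisfying (P). A line on a smooth quadric threefold has normal bundle $\cO(1)\oplus\cO$, and it is G3 (cf.\ \cite{BS}).
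\end{example}

\begin{example}\label{ex:blanchard}
The total space of $\cO_{\PP^1}(1)^{\oplus2}$ is the complement of a line in $\PP^3$. Its quotient $X$ by the lattice of integral quaternionic sections is a compact complex threefold (cf.\ \cite{Bla}). The zero section $Y\subset X$ has the same neighbourhood as a line in $\PP^3$. So it satisfies (P), and $K(\hat X_Y)$ has transcendence degree at least three.

The meromorphic functions on $X$ are the rational functions on $\PP^3$ which are invariant under the lattice. The lattice is Zariski dense in the space of sections, so $K(X)=K(\PP^1)$. Thus Theorem~\ref{thm:kahler} fails without the K\"ahler hypothesis.
\end{example}

In characteristic zero, an ample normal bundle of rank $c$ makes $H^t(X\sm Y,\cF)$ finite dimensional for all $t\ges c$ (cf.\ \cite{Har68}, \cite[Corollary 2.2]{H15}). This is false in positive characteristic. The cause is the cohomology of divided powers, studied in detail by Gao--Raicu \cite{GR}.

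\begin{proposition}\label{prop:charp}
In any characteristic $p>0$, let $N=\Omega_{\PP^3}(3)$, and let $Y$ be the zero section of $X=\PP(N\oplus\cO)$. Then $N$ is ample of rank three, but $H^3(X\sm Y,\det N^{-1})$ is infinite dimensional.
\end{proposition}

\begin{proof}
The bundle $N$ is ample because $\Omega(2)$ is globally generated. Write $\Gamma^aN=(\Sym^aN^\vee)^\vee$. The variety $X\sm Y$ is the total space of $\cO_{\PP(N)}(1)$. By relative duality, the group in question therefore contains $\bigoplus_aH^1(\PP^3,\Gamma^aN)$.

Let $U=H^0(\cO_{\PP^3}(1))$, with basis $x_0,\dots,x_3$. The Euler sequence gives
\[
0\to\Gamma^aN\to\Gamma^aU\otimes\cO(2a)\to\Gamma^{a-1}U\otimes\cO(2a+1)\to0.
\]
So $H^1(\Gamma^aN)$ is the cokernel of
\[
\Gamma^aU\otimes\Sym^{2a}U\to\Gamma^{a-1}U\otimes\Sym^{2a+1}U,\qquad
x^{[I]}\otimes h\mapsto\sum_ix^{[I-e_i]}\otimes x_ih.
\]
Let $a\ges4$ be a power of $p$. Map the target to $\Sym U/(x_0^a,\dots,x_3^a)$ by $x^{[J]}\otimes h\mapsto\binom{a-1}{J}x^Jh$. The composite sends $x^{[I]}\otimes h$ to $\binom aIx^Ih$. This is zero, because the multinomial coefficient is divisible by $p$ unless $x^I=x_i^a$ for some $i$. But $x_0^{[a-1]}\otimes x_1^{a-1}x_2^{a-1}x_3^3$ has non-zero image. Hence $H^1(\Gamma^aN)\ne0$ for infinitely many $a$.
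\end{proof}

\begin{thebibliography}{99}

\bibitem{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{Bad} L.~B\u adescu, \emph{Projective geometry and formal geometry}, Birkh\"auser, Basel, 2004.

\bibitem{BS} L.~B\u adescu, M.~Schneider, \emph{Formal functions, connectivity and homogeneous spaces}, in: Algebraic geometry, de Gruyter, Berlin, 2002, 1--23.

\bibitem{Bin} J.~Bingener, \emph{\"Uber formale komplexe R\"aume}, Manuscripta Math. \textbf{24} (1978), 253--293.

\bibitem{Bla} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{73} (1956), 157--202.

\bibitem{Bost} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{BC} J.-B.~Bost, F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

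\bibitem{Bou} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem{Cut} S.~D.~Cutkosky, \emph{Teissier's problem on inequalities of nef divisors}, J. Algebra Appl. \textbf{14} (2015).

\bibitem{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{Dem93} J.-P.~Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem{GR} Z.~Gao, C.~Raicu, \emph{Cohomology of line bundles on the incidence correspondence}, Trans. Amer. Math. Soc. Ser.~B \textbf{11} (2024).

\bibitem{Gie} D.~Gieseker, \emph{On two theorems of Griffiths about embeddings with ample normal bundle}, Amer. J. Math. \textbf{99} (1977), 1137--1150.

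\bibitem{H15} M.~Halic, \emph{Subvarieties with $q$-ample normal bundle and $q$-ample subvarieties}, arXiv:1511.07524.

\bibitem{H18a} M.~Halic, \emph{Subvarieties with partially ample normal bundle}, arXiv:1805.06418.

\bibitem{H18b} M.~Halic, \emph{Partially ample subvarieties of projective varieties}, arXiv:1805.06926.

\bibitem{H24} M.~Halic, \emph{G3-criteria and applications}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 18.

\bibitem{Har68} R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968), 403--450.

\bibitem{Har70} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{HM} H.~Hironaka, H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

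\bibitem{Lech} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{MR} V.~B.~Mehta, A.~Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. \textbf{258} (1982), 213--224.

\bibitem{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{Ott} J.~C.~Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem{Ou} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem{Siu} Y.-T.~Siu, \emph{Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional complex spaces}, Trans. Amer. Math. Soc. \textbf{143} (1969), 77--94.

\bibitem{Spe} R.~Speiser, \emph{Formal meromorphic functions and cohomology on an algebraic variety}, Nagoya Math. J. \textbf{77} (1980), 125--135.

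\bibitem{Tot} B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\bibitem{WN} D.~Witt Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, J. Differential Geom. \textbf{128} (2024).

\end{thebibliography}

\end{document}
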